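\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\langle W|}
\newcommand{\V}{|V\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ZZ}{\mathbf Z}

\title[A short proof of the tableaux formula for the two-species ASEP]{A short proof of the rhombic staircase tableaux formula for the two-species ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Mandelshtam and Williams expressed the steady state of the two-species asymmetric simple exclusion process (ASEP) with open boundaries as a generating function for rhombic staircase tableaux. We give a short, self-contained proof of their theorem, with all parameters general. In the ordinary Matrix Ansatz, the right boundary is governed by the matrix $R=\beta D-\delta E$. We show that the rules defining the tableaux are the rules for moving a matrix past $R$, provided that $\beta$ and $\delta$ are rescaled at each move. The theorem then follows by induction on the number of columns.
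\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The asymmetric simple exclusion process (ASEP) describes particles which hop along a row of $N$ sites, at rate $u$ to the right and $q$ to the left, and which are exchanged with reservoirs at the two ends at rates $\alpha,\beta,\gamma,\delta$. Derrida, Evans, Hakim and Pasquier \cite{DEHP} computed its steady state by means of their \emph{Matrix Ansatz}, and Uchiyama, Sasamoto and Wadati \cite{USW} related it to Askey--Wilson polynomials. Corteel and Williams \cite{CW11} then found a positive combinatorial formula, as a sum over \emph{staircase tableaux}.

The \emph{two-species ASEP} has in addition $r$ light particles, which cannot leave the lattice. Its Matrix Ansatz is due to Uchiyama \cite{Uchiyama}. Mandelshtam and Viennot \cite{MV} gave a tableaux formula for the case $\gamma=\delta=0$, and Corteel, Mandelshtam and Williams \cite{CMW} treated general parameters using \emph{rhombic staircase tableaux}. Their result, Theorem~\ref{thm:main} below, also gives the one-row case of Rains' positivity conjecture for Koornwinder moments; see \cite{Cho} for recent work on that conjecture.

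When $\gamma=\delta=0$, the link between tableaux and the Matrix Ansatz is easy to explain: a tableau records one term in the reordering of a matrix product. This is the point of view of Viennot's cellular Ansatz, and of \cite{MV}. For general parameters the proofs in \cite{CW11,CMW} go the other way. They build four-index transfer matrices from the tableaux, and verify that these satisfy a generalized Ansatz. In \cite[Section 7]{CMW} this verification needs two auxiliary families of matrices, three commutator identities, and several nested inductions.

In this paper we show that a reordering argument works for all parameters. Let $D,A,E,\W,\V$ solve the ordinary Ansatz, and put $R=\beta D-\delta E$, so that $R\V=\V$. If $X_\tau$ is the matrix product attached to a state $\tau$, we prove that
\begin{equation}\label{eq:intro}
\W X_\tau\;=\;\frac1{\Lambda_{N,r}}\sum_{T\text{ of type }\tau} w(T)\,\W A^rR^{k(T)}.
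\end{equation}
Here $w(T)$ is the weight of the tableau $T$, $k(T)$ is the number of its rows containing no $\beta$ or $\delta$, and $\Lambda_{N,r}$ is an explicit product. Multiplying by $\V$ gives the theorem. The reason that \eqref{eq:intro} is easy to prove is that $\beta$ and $\delta$ occur in no relation of the Ansatz except the one for $\V$. So in an induction on $N$ we are free to replace $(\beta,\delta)$ by $(u\beta,q\delta)$. On the tableau side, this replacement accounts for all the forced tiles in a new column. On the matrix side, it is what allows $D$, $E$ and $A$ to move past $R$.

The closest earlier approach is that of Laborde-Zubieta \cite{LZ}, who also proposed to show that tableaux obey a recurrence forced by the Ansatz, and to treat the existence of a solution separately. His recurrence carries the first particle across the lattice and back, and he matches it with an insertion algorithm which rearranges the rows of a staircase tableau. That paper sketches the case $r=0$, takes the existence of a solution from \cite{CW11}, and announces an extension to two species. Our argument needs no bijection beyond the removal of a column.

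Several of our ingredients are known, and we prove them only to keep the paper self-contained. Theorem~\ref{thm:MA} is from \cite{DEHP,Uchiyama}. Lemma~\ref{lem:exist} is a variant of the usual $q$-oscillator solutions \cite{Sandow,USW,Uchiyama}. The column recurrences of Section~\ref{sec:columns} are a generating function form of those in \cite{CW11} and \cite[Section 6]{CMW}. The idea of writing $D$ and $E$ in terms of the two boundary combinations appears in \cite{MS}. What we believe to be new is the use of the rescaled exchange relations of Lemma~\ref{lem:exchange}, and the identity \eqref{eq:intro}.

Sections~\ref{sec:ASEP} and~\ref{sec:tableaux} contain the definitions and the statement of the theorem. Section~\ref{sec:MA} recalls the Matrix Ansatz and solves it, and Section~\ref{sec:columns} describes how a tableau grows by one column. We prove \eqref{eq:intro} and the main theorem in Section~\ref{sec:proof}. Section~\ref{sec:moments} records the consequence which is needed for Koornwinder moments.

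\section{The two-species ASEP}\label{sec:ASEP}

We write $2$ for a heavy particle, $1$ for a light particle, and $0$ for a hole.

\begin{definition}
Fix $\alpha,\beta,\gamma,\delta,q,u\in[0,1]$. The states of the \emph{two-species ASEP} of size $(N,r)$ are the words $\tau\in\{0,1,2\}^N$ with exactly $r$ letters equal to $1$. The possible moves, and their rates, are as follows.
\begin{itemize}
\item Adjacent letters $ab$ become $ba$, at rate $u$ if $a>b$ and at rate $q$ if $a<b$.
\item The first letter changes from $0$ to $2$ at rate $\alpha$, and from $2$ to $0$ at rate $\gamma$.
\item The last letter changes from $2$ to $0$ at rate $\beta$, and from $0$ to $2$ at rate $\delta$.
\end{itemize}
In one step of the chain, each move is made with probability equal to its rate divided by $N+1$. With the remaining probability the state does not change.
\end{definition}

Write $\rho(\sigma,\tau)$ for the rate from $\sigma$ to $\tau$. We call a function $\varphi$ on states \emph{stationary} if the net flow into each state $\tau$ vanishes:
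\begin{equation}\label{eq:balance}
\sum_{\sigma\ne\tau}\bigl(\varphi(\sigma)\rho(\sigma,\tau)-\varphi(\tau)\rho(\tau,\sigma)\bigr)=0.
\end{equation}
These equations also make sense when the parameters are indeterminates. The \emph{steady state} is the stationary probability distribution. To speak of it presupposes that it is unique, as it is for instance when all six parameters are positive.

\section{Rhombic staircase tableaux and the steady state}\label{sec:tableaux}

The definitions in this section are those of \cite[Section 3]{CMW}. Our \emph{rows} are the horizontal strips of that paper.

\begin{definition}
The \emph{diagram} of $\tau\in\{0,1,2\}^N$ is made of $N$ columns of tiles, numbered from right to left.
\begin{itemize}
\item If $\tau_j=1$, column $j$ has one \emph{tall rhombus} for each $i<j$ with $\tau_i\neq1$.
\item If $\tau_j\ne1$, column $j$ has a \emph{corner} square at the bottom. Above it is one square for each $i<j$ with $\tau_i\ne1$, and above these is one \emph{short rhombus} for each $i<j$ with $\tau_i=1$.
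\end{itemize}
Within a column, the index $i$ of the squares or tall rhombi decreases as we go up. For $\tau_i\ne1$, \emph{row} $i$ consists of the corner of column $i$ and the tile of index $i$ in every later column. Short rhombi belong to no row.
\end{definition}

\begin{definition}
A \emph{rhombic staircase tableau} of \emph{type} $\tau$ is a labeling of some of the tiles of this diagram. A square may be labeled $\alpha$, $\beta$, $\gamma$ or $\delta$, a tall rhombus $\beta u$ or $\delta q$, and a short rhombus $\alpha u$ or $\gamma q$. We require that:
\begin{itemize}
\item the corner of column $j$ is labeled $\alpha$ or $\delta$ if $\tau_j=2$, and $\beta$ or $\gamma$ if $\tau_j=0$;
\item above a label containing $\alpha$ or $\gamma$, the rest of the column is empty;
\item to the left of a label containing $\beta$ or $\delta$, the rest of the row is empty.
\end{itemize}
\end{definition}

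\begin{definition}
The \emph{weight} $w(T)$ of a tableau $T$ is the product of its labels and of one factor for each empty tile. This factor depends on the Greek letter of the nearest label to the right in the same row, and of the nearest label below in the same column:
\[
\begin{array}{l|c|c|c}
\text{empty tile}&\text{to the right}&\text{below}&\text{factor}\\ \hline
\text{square}&\beta&\text{any}&u\\
&\delta&\text{any}&q\\
&\alpha\text{ or }\gamma&\alpha\text{ or }\delta&u\\
&\alpha\text{ or }\gamma&\beta\text{ or }\gamma&q\\ \hline
\text{tall rhombus}&\beta&&u^2\\
&\delta&&q^2\\
&\alpha\text{ or }\gamma&&uq\\ \hline
\text{short rhombus}&&\alpha&u^2\\
&&\gamma&q^2\\
&&\beta\text{ or }\delta&uq
\end{array}
\]
\end{definition}

Figure~\ref{fig:tableau} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (3,3) rectangle (4,4);
\draw (3,4)--(4,4)--(5,5)--(4,5)--cycle;
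\draw (2,2) rectangle (3,3); \draw (2,3) rectangle (3,4);
\draw (2,4)--(3,4)--(4,5)--(3,5)--cycle;
\draw (1,1)--(2,2)--(2,3)--(1,2)--cycle;
\draw (1,2)--(2,3)--(2,4)--(1,3)--cycle;
\draw (0,0) rectangle (1,1); \draw (0,1) rectangle (1,2); \draw (0,2) rectangle (1,3);
\draw (0,3)--(1,3)--(2,4)--(1,4)--cycle;
\draw (1,4)--(2,4)--(3,5)--(2,5)--cycle;
\node at (3.5,3.5) {$\alpha$}; \node at (2.5,2.5) {$\beta$}; \node at (.5,.5) {$\gamma$};
\node at (3,4.5) {$\gamma q$}; \node at (1.5,3) {$\delta q$};
\node[gray] at (4,4.5) {$u^2$}; \node[gray] at (2.5,3.5) {$q$}; \node[gray] at (1.5,2) {$u^2$};
\node[gray] at (.5,1.5) {$u$}; \node[gray] at (.5,2.5) {$q$};
\node[gray] at (1,3.5) {$q^2$}; \node[gray] at (2,4.5) {$q^2$};
\end{tikzpicture}
\caption{A tableau of type $(1,2,0,1,0)$ and weight $\alpha\beta\gamma^2\delta u^5q^8$. The factors of the empty tiles are grey. Column $1$ has no tiles.}
\label{fig:tableau}
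\end{figure}

Let $f(\tau)$ be the sum of $w(T)$ over the tableaux of type $\tau$, and let $\ZZ_{N,r}$ be the sum of $f(\tau)$ over the states of size $(N,r)$. We can now state the main theorem. It will follow from Theorem~\ref{thm:MA}, Lemma~\ref{lem:exist} and Theorem~\ref{thm:expand}.

\begin{theorem}[Corteel, Mandelshtam and Williams \cite{CMW}]\label{thm:main}
For all $N$ and $r$, and all values of $\alpha,\beta,\gamma,\delta,q,u$, the function $f$ is stationary for the two-species ASEP of size $(N,r)$. Hence, whenever $\ZZ_{N,r}\neq0$, the steady state probability of $\tau$ is $f(\tau)/\ZZ_{N,r}$.
\end{theorem}

\section{The Matrix Ansatz and a solution to it}\label{sec:MA}

Given matrices $D$, $A$ and $E$, put $X_2=D$, $X_1=A$, $X_0=E$, and $X_\tau=X_{\tau_1}\cdots X_{\tau_N}$. The matrices we construct are infinite, but each row has finitely many nonzero entries, as does the row vector $\W$. All products are therefore defined and associative, for any column vector $\V$.

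\begin{theorem}[\cite{DEHP,Uchiyama}]\label{thm:MA}
Suppose that
\begin{align}
uDE-qED&=D+E,\tag{I}\label{I}\\
uDA-qAD&=A,\tag{II}\label{II}\\
uAE-qEA&=A,\tag{III}\label{III}\\
\W(\alpha E-\gamma D)&=\W,\tag{IV}\label{IV}\\
(\beta D-\delta E)\V&=\V.\tag{V}\label{V}
\end{align}
Then $\varphi(\tau)=\W X_\tau\V$ is stationary.
\end{theorem}

\begin{proof}
Fix $\tau$, and let $g_i=(1-\tau_i)\,\varphi(\tau_1\cdots\tau_{i-1}\tau_{i+1}\cdots\tau_N)$. Relations \eqref{I}--\eqref{III} say that
\[
uX_aX_b-qX_bX_a=(1-b)X_a-(1-a)X_b\qquad\text{for }a>b.
\]
So the swaps at sites $i$ and $i+1$ contribute $g_i-g_{i+1}$ to \eqref{eq:balance}, whatever the letters $\tau_i$ and $\tau_{i+1}$ are. By \eqref{IV} the left boundary contributes $-g_1$, and by \eqref{V} the right boundary contributes $g_N$. The sum telescopes to $0$.
\end{proof}

\begin{lemma}\label{lem:exist}
Over the field of rational functions $\mathbb Q(\alpha,\beta,\gamma,\delta,q,u)$, relations \eqref{I}--\eqref{V} have a solution with $\W A^r\V=1$ for every $r\ge0$.
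\end{lemma}

\begin{proof}
Put $p=q/u$ and $\kappa=(u-q-\alpha+\gamma)/\alpha$. On basis row vectors $\bra{t,n}$, with $t,n\ge0$, define
\begin{align*}
\bra{t,n}A&=\bra{t+1,n},\qquad\qquad \bra{t,n}d=p^{-t}\bra{t,n+1},\\
\bra{t,n}e&=p^t\Bigl((1-p^n)\bra{t,n-1}+\kappa p^n\bra{t,n}+\tfrac\gamma\alpha\,p^n\bra{t,n+1}\Bigr).
\end{align*}
Comparing powers of $p$ gives $dA=pAd$ and $Ae=peA$. In $\bra{t,n}(de-p\,ed)$ the terms in $\kappa$ and $\gamma/\alpha$ cancel, and the coefficient of $\bra{t,n}$ is $(1-p^{n+1})-p(1-p^n)$. Thus $de-p\,ed=1-p$. These three relations are \eqref{I}--\eqref{III} for
\[
D=\frac{1+d}{u-q},\qquad E=\frac{1+e}{u-q}.
\]
Take $\W=\bra{0,0}$. Then $(u-q)\W(\alpha E-\gamma D)=(\alpha+\alpha\kappa-\gamma)\W$, which is \eqref{IV}.

Finally, $\bra{t,n}(\beta D-\delta E)$ is a combination of $\bra{t,n-1}$, $\bra{t,n}$ and $\bra{t,n+1}$, and the last coefficient is $(\beta p^{-t}-\gamma\delta p^{t+n}/\alpha)/(u-q)\ne0$. So we may set $V_{t,0}=1$, and use row $(t,n)$ of \eqref{V} to define $V_{t,n+1}$ recursively. Then \eqref{V} holds, and $\W A^r\V=V_{r,0}=1$.
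\end{proof}

\section{Adding a column to a tableau}\label{sec:columns}

A row of a tableau is \emph{closed} if it contains a $\beta$ or a $\delta$, and \emph{open} otherwise. Let $k(T)$ be the number of open rows of $T$, and put
\[
F_\tau(x)=\sum_{T\text{ of type }\tau}w(T)\,x^{k(T)},\qquad\text{so that}\qquad f(\tau)=F_\tau(1).
\]
From now on, \emph{a prime means that $(\beta,\delta)$ is replaced by $(u\beta,q\delta)$}, and a double prime means that this is done twice.

Fix $r\geq0$. For $a\in\{0,2\}$, consider a column which consists of a corner for the letter $a$, then $k$ squares lying in rows that were open before this column, and then $r$ short rhombi. Let $C^a_k(x)$ be the sum of the weights of its labelings, with a factor $x$ for each of the $k+1$ squares that contains neither $\beta$ nor $\delta$.

\begin{lemma}\label{lem:add}
Suppose that $\tau$ has $r$ letters equal to $1$, and let $a\in\{0,2\}$. Then
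\[
F_{\tau1}(x)=\sum_T w(T)''\,(uqx+u\beta+q\delta)^{k(T)},\qquad
F_{\tau a}(x)=\sum_T w(T)'\,C^a_{k(T)}(x),
\]
where $T$ runs over the tableaux of type $\tau$.
\end{lemma}

\begin{proof}
A tableau of type $\tau1$ or $\tau a$ is a tableau $T$ with a new column on its left, and the old tiles keep their weights. Each closed row of $T$ contains exactly one $\beta$ or $\delta$, and every $\beta$ or $\delta$ lies in such a row. The new tile in that row must be empty. It contributes $u$ or $q$ respectively if it is a square, and $u^2$ or $q^2$ if it is a tall rhombus. Together these tiles turn $w(T)$ into $w(T)'$ or $w(T)''$, and they have no effect on the rest of the column.

For the letter $1$, each of the $k(T)$ remaining tiles is independently empty (weight $uq$, and the row stays open), or labeled $\beta u$, or labeled $\delta q$. For the letter $a$, the remaining tiles are counted by $C^a_{k(T)}(x)$.
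\end{proof}

\begin{lemma}\label{lem:column}
Define $c_0=1$ and $c_r=uq\,c_{r-1}+\alpha u^{2r-1}+\gamma q^{2r-1}$. Then
\begin{equation}\label{eq:base}
C^2_0=\alpha u^{2r}x+\delta c_r,\qquad C^0_0=\gamma q^{2r}x+\beta c_r,
\end{equation}
and for $k\ge1$,
\begin{equation}\label{eq:rec}
C^2_k=ux\,C^2_{k-1}+\delta\,(C^2_{k-1}+C^0_{k-1}),\qquad
C^0_k=qx\,C^0_{k-1}+\beta\,(C^2_{k-1}+C^0_{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
Above an $\alpha$ or a $\gamma$, the $r$ short rhombi are empty and have weight $u^{2r}$ or $q^{2r}$. Above a $\beta$ or a $\delta$ their total weight is $c_r$: the lowest one is either empty, or labeled $\alpha u$ or $\gamma q$ with all the others empty. This proves \eqref{eq:base}.

For \eqref{eq:rec}, look at the square just above the corner. If it is empty, it contributes $ux$ when $a=2$ and $qx$ when $a=0$, and we delete it. If it is labeled, the corner must be $\delta$ when $a=2$ and $\beta$ when $a=0$. We then delete the corner, and the labeled square becomes the corner of a shorter column, for either of the letters $2$ and $0$.
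\end{proof}

\section{The proof that matrix products count tableaux}\label{sec:proof}

Let $D$, $A$, $E$ and $\W$ satisfy \eqref{I}--\eqref{IV}. These relations do not involve $\beta$ or $\delta$. So in the next three statements we keep $D,A,E,\W$ fixed, and let $\beta$ and $\delta$ be \emph{arbitrary} scalars. Put
\[
R=\beta D-\delta E,\qquad \lambda_m=\alpha\beta u^m-\gamma\delta q^m,\qquad \Lambda_{N,r}=\prod_{m=2r}^{N+r-1}\lambda_m.
\]
Thus $R'=u\beta D-q\delta E$, $R''=u^2\beta D-q^2\delta E$, and $\lambda_m'=\lambda_{m+1}$.

\subsection{Moving a matrix past $R$}

The reader may compare the following relations with \eqref{eq:rec} and with the first formula of Lemma~\ref{lem:add}.

\begin{lemma}\label{lem:exchange}
We have
\[
R'D=uDR+\delta(D+E),\quad R'E=qER+\beta(D+E),\quad R''A=A(uqR+u\beta+q\delta).
\]
\end{lemma}

\begin{proof}
By \eqref{I}--\eqref{III},
\begin{align*}
R'D&=u\beta D^2-\delta(uDE-D-E),\\
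R'E&=\beta(qED+D+E)-q\delta E^2,\\
R''A&=u\beta(qAD+A)-q\delta(uAE-A).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:onecolumn}
For $r,k\ge0$ and $a\in\{0,2\}$, we have
\[
\lambda_{2r}\,\W A^r(R')^kX_a=\W A^r\,C^a_k(R).
\]
\end{lemma}

\begin{proof}
Put $L_r=\alpha u^{2r}E-\gamma q^{2r}D$. For $r\ge1$, relations \eqref{II} and \eqref{III} give
\[
AL_r=\alpha u^{2r-1}(qEA+A)-\gamma q^{2r-1}(uDA-A)=(uqL_{r-1}+\alpha u^{2r-1}+\gamma q^{2r-1})A.
\]
Since $\W L_0=\W$ by \eqref{IV}, induction on $r$ shows that $\W A^rL_r=c_r\W A^r$. Now multiply the identities
\[
\lambda_{2r}D=\alpha u^{2r}R+\delta L_r,\qquad \lambda_{2r}E=\gamma q^{2r}R+\beta L_r
\]
on the left by $\W A^r$. By \eqref{eq:base}, the result is the case $k=0$.

For $k\ge1$, Lemma~\ref{lem:exchange} gives
\begin{align*}
(R')^kD&=u\,(R')^{k-1}D\,R+\delta\,(R')^{k-1}(D+E),\\
(R')^kE&=q\,(R')^{k-1}E\,R+\beta\,(R')^{k-1}(D+E).
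\end{align*}
Multiply on the left by $\lambda_{2r}\W A^r$, and apply the case $k-1$ and \eqref{eq:rec}.
\end{proof}

\subsection{The expansion in powers of $R$}

\begin{theorem}\label{thm:expand}
For every state $\tau$ of size $(N,r)$, and all scalars $\beta$ and $\delta$,
\[
\Lambda_{N,r}\,\W X_\tau=\W A^rF_\tau(R).
\]
\end{theorem}

\begin{proof}
We use induction on $N$. For the empty word both sides are $\W$. Assume the statement for $\tau$, and let $T$ run over the tableaux of type $\tau$.

Let $a\in\{0,2\}$. We have $\Lambda_{N+1,r}=\lambda_{2r}\Lambda'_{N,r}$. The induction hypothesis at $(u\beta,q\delta)$, followed by Lemmas~\ref{lem:onecolumn} and~\ref{lem:add}, gives
\begin{align*}
\Lambda_{N+1,r}\W X_\tau X_a&=\sum_Tw(T)'\,\lambda_{2r}\W A^r(R')^{k(T)}X_a\\
&=\sum_Tw(T)'\,\W A^rC^a_{k(T)}(R)=\W A^rF_{\tau a}(R).
\end{align*}
For the letter $1$, we have $\Lambda_{N+1,r+1}=\Lambda''_{N,r}$. The induction hypothesis at $(u^2\beta,q^2\delta)$, followed by Lemmas~\ref{lem:exchange} and~\ref{lem:add}, gives
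\begin{align*}
\Lambda_{N+1,r+1}\W X_\tau A&=\sum_Tw(T)''\,\W A^r(R'')^{k(T)}A\\
&=\sum_Tw(T)''\,\W A^{r+1}(uqR+u\beta+q\delta)^{k(T)}=\W A^{r+1}F_{\tau1}(R).\qedhere
\end{align*}
\end{proof}

\begin{example}
For $\tau=(2)$ the theorem reads $\lambda_0\W D=\W(\alpha R+\delta)$. Rescaling twice and multiplying by $A$, we get
\[
\lambda_2\W DA=\W(\alpha R''+q^2\delta)A=\W A\,(\alpha uq\,R+\alpha\beta u+\alpha\delta q+\delta q^2).
\]
The four terms are the four tableaux of type $(2,1)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Treat the parameters as indeterminates, and take the solution of Lemma~\ref{lem:exist}. Since $R\V=\V$, multiplying Theorem~\ref{thm:expand} by $\V$ gives
\[
\Lambda_{N,r}\W X_\tau\V=F_\tau(1)\,\W A^r\V=f(\tau).
\]
The factor $\Lambda_{N,r}$ is the same for all states of size $(N,r)$, so $f$ is stationary by Theorem~\ref{thm:MA}. For $\varphi=f$, the equations \eqref{eq:balance} are identities between polynomials in $\alpha,\beta,\gamma,\delta,q,u$. They therefore hold at all values of the parameters, including those with $q=u$, $\alpha=0$ or $\Lambda_{N,r}=0$. Dividing by $\ZZ_{N,r}$ gives the second statement.
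\end{proof}

\section{The partition function and Koornwinder moments}\label{sec:moments}

Theorem~\ref{thm:expand} holds for every solution of \eqref{I}--\eqref{IV}, so it also determines the normalization of the matrix products. Let $\ZZ_{N,r}(\xi)=\sum_\tau\xi^{|\tau|_2}f(\tau)$, where $\tau$ runs over the states of size $(N,r)$ and $|\tau|_2$ is the number of $2$'s in $\tau$.

\begin{corollary}\label{cor:partition}
For every solution of \eqref{I}--\eqref{V},
\[
\Lambda_{N,r}\cdot[y^r]\,\W(\xi D+E+yA)^N\V=\ZZ_{N,r}(\xi)\,\W A^r\V.
\]
\end{corollary}

\begin{proof}
Multiply Theorem~\ref{thm:expand} by $\xi^{|\tau|_2}\V$, and sum over $\tau$.
\end{proof}

At $u=1$ this is the partition function identity of \cite[Lemma 8.4]{CMW}. It is the only fact about tableaux needed for the formula for homogeneous Koornwinder moments in that paper. The other ingredient is the theorem of Corteel and Williams \cite{CW18} which expresses those moments as matrix products, and which we do not reprove.

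\end{document}
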